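\documentclass{article}
\usepackage{amsmath,amssymb}

\def\Sph{\mathbb{S}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\medskip\noindent{\bf Proof. }}{\hfill$\square$\medskip}
\newenvironment{proof*}[1]{\medskip\noindent{\bf Proof of #1. }}{\hfill$\square$\medskip}

\title{\bf The spherical graphon is finitely forcible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We consider the graphon on the $2$-sphere in which two points are adjacent if
their distance is less than $90^\circ$. We prove that it is finitely forcible,
even among all bounded kernels. This answers a question of Lov\'asz and
Szegedy. The proof embeds a competing graphon in the sphere by its top three
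eigenfunctions, and combines a trace inequality with finitely many of the
identities that express node-transitivity.
\end{abstract}

\section{Introduction}

A graphon is finitely forcible if the densities of finitely many graphs
determine it up to weak isomorphism. Every such graphon is the unique solution
of an extremal problem, and gives rise to a notion of quasirandomness. Our aim
is to show that a basic geometric graphon has this property. Join two points of
the $2$-sphere if they are closer than $90^\circ$. Lov\'asz and Szegedy asked,
in the list of problems at the end of \cite{LS11}, whether the resulting graphon
is finitely forcible. We prove that it is (Theorem \ref{THM:MAIN}). So a bounded
list of subgraph counts certifies that a large graph has the geometry of the
round sphere (Corollary \ref{COR:QR}).

Constant graphons are finitely forcible by \cite{CGW}, and stepfunctions by
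\cite{LSos}. The first other examples were found in \cite{LS11}. They include
subsets of the unit square defined by a monotone polynomial, and the sphere was
proposed there as a test case for going beyond one dimension. Finitely forcible
graphons of great complexity have been constructed since \cite{GKV}; in fact,
every graphon is a part of one \cite{CKM}. Recently Zhang \cite{Zh} answered
another question from \cite{LS11} by finding real-analytic examples. These
graphons are built for the purpose, and the constructions do not decide whether
a graphon given in advance is finitely forcible. To our knowledge the case of
the sphere has remained open.

Our approach comes from the study of automorphisms of graphons in \cite{LS14}.
There a graphon is mapped into a Euclidean space by its leading eigenfunctions,
so that its symmetries become orthogonal transformations preserving a measure.
It is also shown there that a graphon is node-transitive exactly when all its
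one-labeled densities are constant. We use this embedding for a graphon that
has the same small densities as the sphere. We show that finitely many of the
transitivity identities, together with the densities of finitely many cycles,
force the embedded measure to be uniform on an orbit of $O(3)$. (Eigenvectors
are used in a similar way to estimate the positions of the nodes of a random
geometric graph in \cite{AC}.)

The main difficulty is to exclude discrete or singular measures that are very
close to the uniform one. We do this by a trace inequality (Lemma
\ref{LEM:TRACE}). Roughly speaking, an irregularity of frequency $j$ in the
measure increases a certain combination of cycle densities with weight $j^{-4}$,
and can decrease it only with weight $j^{-9/2}\log j$. This takes care of the
high frequencies. The low ones are removed by the transitivity identities.

\section{Preliminaries}

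\subsection{Kernels and graphons}

A {\it kernel} is a bounded symmetric measurable function $W:J\times
J\to\mathbb{R}$, where $J$ is a standard probability space. It is a {\it
graphon} if its values lie in $[0,1]$. For a simple graph $F=(V,E)$, put
\[
t(F,W)=\int_{J^V}\prod_{ij\in E}W(x_i,x_j)\prod_{i\in V}dx_i .
\]
If one node of $F$ is labeled and its variable $x$ is not integrated, we get the
function $t_x(F,W)$. Two kernels are {\it weakly isomorphic} if all their
densities $t(F,\cdot)$ agree. See \cite{Lov} for background.

We identify a kernel with its integral operator on $L^2(J)$, and powers of the
kernels $S$ and $T$ below are operator powers. The norm $\|\cdot\|$ is the
$L^2$-norm, which for kernels is the Hilbert--Schmidt norm. We write
$s_1(X)\ge s_2(X)\ge\dots$ for the singular values of an operator $X$. We need
the inequalities of von Neumann and Horn (see \cite[Chapter 1]{Si}):
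\begin{equation}\label{EQ:SING}
|\tr XY|\le\sum_i s_i(X)s_i(Y),\qquad
\sum_i s_i(XY)^{1/2}\le\sum_i\bigl(s_i(X)s_i(Y)\bigr)^{1/2}.
\end{equation}

The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute unless
we say otherwise. So is the constant $C$, whose value may change from line to
line.

\subsection{Spherical harmonics}

Let $\Sph$ be the unit sphere in $\mathbb{R}^3$, with the uniform probability
measure $du$. Let $P_j$ be the Legendre polynomials and $Z_j=(2j+1)P_j$. Then
$Z_j(u\cdot w)=\sum_Y Y(u)Y(w)$, where $Y$ runs through an orthonormal basis of
the spherical harmonics of degree $j$. For a function $g$ on $[-1,1]$, the
kernel $g(u\cdot w)$ multiplies these harmonics by
\[
\hat g(j)=\frac12\int_{-1}^1 g(t)P_j(t)\,dt .
\]
Throughout, the letters $\ell$ and $L$ denote odd integers. Put $x_j=j(j+1)$. We
use the following classical facts.

\begin{itemize}
\item[(P1)] On $[-1,1]$ we have $|P_j|\le1$, and $|P_j(t)|\le
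j^{-1/2}(1-t^2)^{-1/4}$ for $j\ge1$ \cite[Theorem 7.3.3]{Szg}.
\item[(P2)] On $[-1,1]$ we have $|P_\ell(t)|\le|P_\ell'(0)|\,|t|$. Indeed,
$P_\ell(t)/t$ is a Jacobi polynomial with parameters $(0,1/2)$ in the variable
$2t^2-1$, so its modulus is largest at $t=0$ \cite[Theorems 4.1 and
7.32.1]{Szg}. Moreover $|P'_\ell(0)|\asymp\ell^{1/2}$.
\item[(P3)] The product $P_iP_j$ is a convex combination of the $P_k$ with
$k\le i+j$ and $k\equiv i+j\pmod 2$ \cite[Section 6.8]{AAR}.
\item[(P4)] We have $((1-t^2)P_j')'=-x_jP_j$. Hence, for even $j$,
\[
\int_0^1P_\ell P_j\,dt=\frac{P_j(0)P_\ell'(0)}{x_\ell-x_j}.
\]
\end{itemize}

For a signed measure $f$ on $\Sph$, let $f_j(u)=\int Z_j(u\cdot w)\,df(w)$ be
its component of degree $j$. Suppose that $f=\mu-du$, where $\mu$ is a
probability measure. Then $f_0=0$ and $\|f_j\|^2\le 2j+1$. If $g$ is continuous
and $\sum_j j|\hat g(j)|<\infty$, then
\begin{equation}\label{EQ:FORM}
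\iint g(u\cdot w)\,d\mu(u)\,d\mu(w)-\iint g(u\cdot w)\,du\,dw
=\sum_{j\ge1}\hat g(j)\|f_j\|^2 .
\end{equation}

\subsection{The spherical graphon}

The {\it spherical graphon} $W_0$ on $\Sph$ takes the value $1$ if $u\cdot w>0$,
and $0$ otherwise. Its signed version $S_0=2W_0-1$ equals $\sgn(u\cdot w)$
almost everywhere. By (P4),
\[
\sgn t=\sum_\ell\lambda_\ell Z_\ell(t),\qquad
\lambda_\ell=\frac{P'_\ell(0)}{x_\ell}.
\]
So the nonzero eigenvalues of $S_0$ are the $\lambda_\ell$, with multiplicities
$2\ell+1$. We have
\[
\lambda_1=\frac12,\qquad \lambda_3=-\frac18,\qquad
\lambda_{\ell+2}=-\frac{\ell}{\ell+3}\lambda_\ell,\qquad
|\lambda_\ell|\asymp\ell^{-3/2}.
\]
Let $p_L=\sum_{\ell\le L}\lambda_\ell Z_\ell$, and $p_{-1}=0$. For a function
$g$ on $[-1,1]$, put $\|g\|_*^2=\int_{-1}^1g^2(1-t^2)^{-1/4}\,dt$.

\begin{lemma}\label{LEM:RES}
For every $L\ge-1$ we have $\|\sgn-p_L\|_*^2\lesssim 1/(L+2)$.
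\end{lemma}

\begin{proof}
We may assume that $L\ge1$. Put $r=\sgn-p_L$. The contribution of $|t|\le1/2$ is
$O(\sum_{\ell>L}\ell\lambda_\ell^2)=O(1/L)$. Using
$tZ_\ell=(\ell+1)P_{\ell+1}+\ell P_{\ell-1}$, we get
\[
t\,r(t)=(L+2)\lambda_{L+2}P_{L+1}(t)+\sum_{j\ge L+3,\ j\text{ even}}
\frac{2j+1}{j+2}\lambda_{j-1}P_j(t).
\]
So $r(t)^2\lesssim1/L$ for $|t|\ge1/2$, which bounds the rest of the integral.
\end{proof}

\section{Forcing the sphere}

\subsection{Statement and first reductions}

Our main result is the following.

\begin{theorem}\label{THM:MAIN}
There is an integer $M$ such that every kernel $W$ satisfying
$t(F,W)=t(F,W_0)$ for all simple graphs $F$ with at most $M$ nodes is weakly
isomorphic to $W_0$.
\end{theorem}

The first step reduces kernels to graphons. It is a variant of the fact that a
graphon with a forbidden bipartite pattern is $0$-$1$ valued \cite{LS10}.

\begin{lemma}\label{LEM:01}
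If a kernel $W$ has the same densities as $W_0$ for all simple graphs with at
most $40$ nodes, then $W\in\{0,1\}$ almost everywhere.
\end{lemma}

\begin{proof}
For $X=(x_1,\dots,x_4)\in J^4$ and $Y=(y_I:I\subseteq\{1,2,3,4\})\in J^{16}$,
put
\[
\Phi_W(X,Y)=\prod_I\Bigl(\prod_{i\in I}W(x_i,y_I)
\prod_{i\notin I}\bigl(1-W(x_i,y_I)\bigr)\Bigr).
\]
Four vectors in $\mathbb{R}^3$ are linearly dependent, so $\Phi_{W_0}=0$ almost
everywhere. The integral of
$\Phi_W(X,Y)\Phi_W(X,Y')\Phi_W(X',Y)\Phi_W(X',Y')$ is a linear combination of
densities of simple graphs with $40$ nodes, and hence it is $0$. This integral
is $\sum_i s_i(\Phi_W)^4$, so $\Phi_W=0$ almost everywhere. If the set where
$W\notin\{0,1\}$ had positive measure, then $K_{4,16}$ would have positive
density in it, and $\Phi_W$ would be nonzero on a set of positive measure.
\end{proof}

From now on we consider graphons $W_n$ such that $W_n$ has the same densities as
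$W_0$ for all simple graphs with at most $n$ nodes. By Lemma \ref{LEM:01}, it
suffices to prove that in every such sequence, $W_n$ is weakly isomorphic to
$W_0$ for large $n$. We suppress the index $n$ and write $S=2W_n-1$, so
$|S|\le1$. All statements are meant for large $n$, and $o(\cdot)$ refers to
$n\to\infty$.

Densities in $S$ are linear combinations of densities in $W_n$. So for every
fixed even polynomial $h$ divisible by $\lambda^4$, the densities of even cycles
give
\begin{equation}\label{EQ:CYC}
\tr h(S)=\tr h(S_0).
\end{equation}
For a fixed one-labeled graph $F$, the function $t_u(F,S_0)$ is a constant $c$.
The integral $\int(t_x(F,S)-c)^2\,dx$ is a linear combination of densities, and
so it vanishes. We use these transitivity identities for an edge and for even
cycles. They say that for every fixed $m\ge2$ and almost all $x$,
\begin{equation}\label{EQ:TRANS}
\int S(x,y)\,dy=0,\qquad
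\|S^m(x,\cdot)\|^2=\sum_\ell(2\ell+1)\lambda_\ell^{2m}.
\end{equation}

\subsection{The spectral embedding}

The graphons $W_n$ converge to $W_0$. So they can be represented on $\Sph$ in
such a way that $S\to S_0$ in the cut norm, and hence in the operator norm
\cite[Theorem 11.5 and Lemma 8.12]{Lov}. Let $\theta_1,\theta_2,\dots$ be the
eigenvalues of $S$. Three of them, say $\theta_i=1/2+\eps_i$ $(i=1,2,3)$, tend
to $1/2$, and the others are at most $1/7$ in modulus. Put
$\eps=(\eps_1,\eps_2,\eps_3)$.

Let $\phi=(\phi_1,\phi_2,\phi_3)$ consist of orthonormal eigenfunctions for
$\theta_1,\theta_2,\theta_3$. They are bounded by $3$. The corresponding
spectral projections converge in norm, so $\phi$ is within $o(1)$ in $L^2$ of a
map $u\mapsto\sqrt3\,Ou$ with $O\in O(3)$ (cf.\ \cite{Sze,LS14}). Define
\[
\omega=\phi/|\phi|:\ J\to\Sph,\qquad \psi=\sqrt3\,\omega,\qquad
\delta=\psi-\phi ,
\]
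choosing $\omega$ arbitrarily where $\phi=0$. Let $\mu$ be the distribution of
$\omega$, and let $f=\mu-du$. Then $\|\delta\|\to0$, and $f\to0$ weakly.

We regard functions on $\Sph$ as functions on $J$ by composing them with
$\omega$. For kernels on $J\times J$, the letter $t$ stands for
$\omega(x)\cdot\omega(y)$. Put $U=S-\sgn t$. Since $|S|\le1$, we have
$Ut\le0$.

Let $V_L\subseteq L^2(J)$ be spanned by the harmonics of odd degree at most $L$,
and let $\Pi_L$ be the orthogonal projection onto $V_L$. Define
\[
g_L=\|\Pi_L(S-p_L(t))\|,\qquad
N=\sum_{j\ge2,\ j\text{ even}}j^{-17/4}\|f_j\|^2 .
\]
By dominated convergence, $N\to0$. For every even polynomial $q$ on $\Sph$ of
degree at most $k$,
\begin{equation}\label{EQ:POLY}
\Bigl|\int q\,df\Bigr|\le k^{17/8}\sqrt N\,\max|q| .
\end{equation}
We measure the distance of $W_n$ from $W_0$ by
\[
E=\sum_LL^{-4}g_L^2+N+\iint|U|\,|t|^3\log\frac e{|t|}\,dx\,dy
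+|\eps|^2+\|\delta\|^2 .
\]
Our goal is to prove that $E=0$.

\section{A trace inequality}

This section is devoted to the following lemma.

\begin{lemma}\label{LEM:TRACE}
We have
\[
E\lesssim\sum_{j\ge2,\ j\text{\rm\ even}}j^{-9/2}(\log j)\|f_j\|^2+\|\delta\|^2 .
\]
In particular, $E\to0$.
\end{lemma}

\subsection{The test polynomial}

\begin{lemma}\label{LEM:H}
There is an even polynomial $h(\lambda)=H(\lambda^2)$, divisible by $\lambda^4$,
such that $|H''-2|\le1/2$ on $[0,1/49]$, $h''(1/2)=3$, and
\begin{equation}\label{EQ:SLOPE}
\sum_\ell h'(\lambda_\ell)Z_\ell'(0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma(\lambda)=(2\lambda)^{2m}\bigl(4m+1-m(2m-1)(4\lambda^2-1)\bigr)$.
Then $\gamma''(1/2)=0$ and $\gamma'(1/2)=8m(m+1)$. As $m\to\infty$, the function
$\gamma(\lambda)/\lambda^4$ and its first two derivatives with respect to
$\lambda^2$ tend to $0$ uniformly for $|\lambda|\le1/7$. So for large $m$, the
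polynomial $h=\lambda^4+\alpha\gamma$ satisfies \eqref{EQ:SLOPE} for some
$\alpha=O(m^{-2})$, and it has the other properties as well.
\end{proof}

Fix such an $h$. For $|\lambda|\le1/7$, the value $h'(\lambda)$ lies between
$3\lambda^3$ and $5\lambda^3$. We decompose $h$ as
\begin{equation}\label{EQ:DEC}
h(\lambda)=\int_0^{1/49}(\lambda^2-\tau)_+\,(H''(\tau)-1)\,d\tau
+\frac{\lambda^4}2+h_1(\lambda).
\end{equation}
Then $h_1=0$ on $[-1/7,1/7]$, and $h_1''(1/2)\ge3-3/2-3/49>1$. Put
$a=-h_1'(1/2)$.

We split $\lambda^4/2$ further, using the ``half thresholding'' function known
from sparse regression \cite{XCXZ}. For $v>0$, let
\[
\Theta_v(\lambda)=\max_{z\ge0}\bigl(2|\lambda|z-z^2-v^{3/2}\sqrt z\bigr).
\]
Write the largest maximizer as $z=m_v(\lambda)|\lambda|$. If $m=m_v(\lambda)$ is
positive, then stationarity and the nonnegativity of the maximum give
\begin{equation}\label{EQ:M}
(1-m)\sqrt m=\frac14\Bigl(\frac v{|\lambda|}\Bigr)^{3/2},\qquad
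\frac23\le m<1 .
\end{equation}
We have $\Theta_v(\lambda)=v^2\Theta_1(\lambda/v)$. So there is a $c_0>0$ such
that $m_v(\lambda)>0$ exactly when $|\lambda|\ge c_0v$. By \eqref{EQ:M},
$m_v(\lambda)$ is nondecreasing in $|\lambda|$. The derivative of $\Theta_v$ is
$2\lambda m_v(\lambda)$ almost everywhere. By scaling, there is a $c_1>0$ such
that
\begin{equation}\label{EQ:MIX}
\int_0^\infty\Theta_v(\lambda)\,c_1v\,dv=\frac{\lambda^4}2,\qquad
\int_0^\infty2\lambda m_v(\lambda)\,c_1v\,dv=2\lambda^3 .
\end{equation}

\subsection{Approximants}

We attach a polynomial approximation of $\sgn t$ to each term of these mixtures.
To $\tau\in(0,1/49]$ we attach $p_L$, where $L$ is the largest index with
$\lambda_L^2>\tau$. To $v>0$ we attach
\[
p^v=\sum_\ell m_v(\lambda_\ell)\lambda_\ell Z_\ell ,
\]
provided it is nonzero. We call these {\it approximants} of the first and second
kind. Let $\nu$ be the measure on approximants given by $(H''(\tau)-1)\,d\tau$
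and $c_1v\,dv$. For each kind, the approximants of degree $L$ have measure
$\asymp L^{-4}$. If $p^v$ has degree $L$, then $v\asymp L^{-3/2}$.

Every approximant $p$ of degree $L$ satisfies
\begin{equation}\label{EQ:APP}
\max|p|\lesssim L^{1/2},\qquad |p'(0)|\lesssim L,\qquad
\|\sgn-p\|_*^2\lesssim1/L .
\end{equation}
The first two bounds follow termwise. For the first kind, the third bound is
Lemma \ref{LEM:RES}. For the second kind, monotonicity of $m_v$ shows that $p^v$
is a convex combination of $p_{-1},p_1,\dots,p_L$. The $p_{L'}$ with $L'<\ell$
have total weight $1-m_v(\lambda_\ell)$, which is $O((\ell/L)^{9/4})$ by
\eqref{EQ:M}. So Lemma \ref{LEM:RES} and the triangle inequality give
$\|\sgn-p^v\|_*\lesssim L^{-1/2}$.

For an approximant $p$, put
\[
D(p)=\iint\bigl(2Sp(t)-p(t)^2\bigr)\,dx\,dy
-\iint\bigl(2S_0\,p(u\cdot w)-p(u\cdot w)^2\bigr)\,du\,dw .
\]
For an approximant $p=p^v$ of the second kind, define
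\[
b=\sum_\ell|\hat p(\ell)|^{1/4}Z_\ell,\qquad
\beta=\sum_\ell(2\ell+1)|\hat p(\ell)|^{1/2},\qquad
\rho_v(u)=\frac1\beta\int b(u\cdot w)^2\,d\mu(w).
\]
We have $\int b(u\cdot w)^2\,du=\beta$, so $\rho_v$ is a probability density on
$\Sph$. Let $d_v=\int(\sqrt{\rho_v}-1)^2\,du$ be its squared Hellinger distance
from the uniform density. If $p^v$ has degree $L$, then $\beta\asymp L^{5/4}$,
and so $v^{3/2}\beta\asymp1/L$.

\begin{lemma}\label{LEM:VAR}
{\rm(a)} If $p_L$ is attached to $\tau$, then
\[
\sum_i(\theta_i^2-\tau)_+-\sum_\ell(2\ell+1)(\lambda_\ell^2-\tau)_+
\ge D(p_L)+g_L^2 .
\]

{\rm(b)} If $p^v\ne0$, then
\[
\sum_i\Theta_v(\theta_i)-\sum_\ell(2\ell+1)\Theta_v(\lambda_\ell)
\ge D(p^v)+\frac12v^{3/2}\beta d_v .
\]
\end{lemma}

\begin{proof}
(a) We have $\sum_i(\theta_i^2-\tau)_+\ge\|\Pi_LS\|^2-\tau\dim V_L$, and $\dim
V_L\le\sum_{\ell\le L}(2\ell+1)$. The range of the kernel $p_L(t)$ lies in
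$V_L$, and hence
\[
\|\Pi_LS\|^2=2\langle S,p_L(t)\rangle-\|p_L(t)\|^2+g_L^2 .
\]
The subtracted integral in $D(p_L)$ is $\sum_{\ell\le
L}(2\ell+1)\lambda_\ell^2$, and (a) follows.

(b) Let $P$ be the kernel $p^v(t)$ on $J$. By \eqref{EQ:SING} and the definition
of $\Theta_v$,
\[
\sum_i\Theta_v(\theta_i)\ge2\langle S,P\rangle-\|P\|^2
-v^{3/2}\sum_is_i(P)^{1/2}.
\]
For the sphere, the choice of $m_v$ gives the corresponding equality, with
$\beta$ in place of the last sum.

Let $B$ be the operator with kernel $b(u\cdot w)$ on $L^2(\Sph)$, and define
$X:L^2(\Sph)\to L^2(J)$ by $Xg=(B^2g)\circ\omega$. Then $P=X\Sigma X^*$, where
$\Sigma$ is an orthogonal operator that multiplies the harmonics of each degree
by a sign. So $\sum_is_i(P)^{1/2}\le\sum_is_i(X)$ by \eqref{EQ:SING}.

The kernel of $X$ is $\int b(\omega(x)\cdot u)\,b(u\cdot w)\,du$. This is an
average of rank one kernels with norms $\beta\sqrt{\rho_v(u)}$. By the triangle
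inequality for the trace norm,
\[
\sum_is_i(X)\le\beta\int\sqrt{\rho_v}\,du=\beta\Bigl(1-\frac{d_v}2\Bigr).
\]
This proves (b).
\end{proof}

The last step is an instance of the fact that the fidelity of two quantum states
cannot decrease under a measurement \cite{FC}. Next we show that the gains in
(b) control $N$. For every $L$, choose an approximant $p^v$ of degree $L$ for
which $d_v$ is at most its $\nu$-average over such approximants. Denote its
$\rho_v$ and $d_v$ by $\rho_L$ and $d_L$.

\begin{lemma}\label{LEM:HELL}
We have $N\lesssim\sum_LL^{-5}d_L$.
\end{lemma}

\begin{proof}
The density $\rho_L$ is the convolution of $\mu$ with the even function
$k=b^2/\beta\ge0$, and $|\hat k(j)|\le1$. We claim that $\hat k(j)\gtrsim1$ for
even $j$ with $2\le j\le L/2$. Indeed, by (P3),
\[
\hat k(j)=\frac1\beta\sum_\ell(2\ell+1)\,\hat b(\ell)\,\bar b_\ell ,
\]
where $\bar b_\ell$ is a convex combination of the $\hat b(\ell')$ with
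$\ell'\le\ell+j$. All terms are nonnegative. For $\ell\le L/2$ we have $\hat
b(\ell),\bar b_\ell\gtrsim L^{-3/8}$. Since $\beta\asymp L^{5/4}$, the claim
follows.

Let $Q_s=\sum_je^{-sj}Z_j$ be the Poisson kernel. At angle $\vartheta$ it is
$\asymp s/(s+\vartheta)^3$ for $s\le1$, and it is $\asymp1$ for $s\ge1$. Hence
$Q_s\lesssim R^2Q_{Rs}$ for every $R\ge1$. Let $\xi$ and $\zeta$ be the
convolutions of $\rho_L$ with $Q_{1/L}$ and $Q_{R/L}$. Then $\xi\lesssim
R^2\zeta$. Also $\int(\sqrt\xi-1)^2\le d_L$, because $(\sqrt z-1)^2$ is a convex
function of $z$. Considering the sets $\{\zeta\le2\}$ and $\{\zeta>2\}$
separately, we get
\[
\int(\xi-1)^2\lesssim R^2d_L+R^4\int(\zeta-1)^2 .
\]
In terms of harmonics, this implies that
\[
\sum_{j\le L/2}\|f_j\|^2\lesssim R^2d_L+R^4\sum_je^{-2jR/L}\|f_j\|^2,
\]
where $j\ge2$ is even in both sums. Multiply by $L^{-21/4}$ and sum over $L$.
Since $\sum_LL^{-21/4}e^{-2y/L}\lesssim y^{-17/4}$ for $y\ge1$, we obtain
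\[
N\lesssim R^2\sum_LL^{-5}d_L+R^{-1/4}N .
\]
As $N$ is finite, the lemma follows by taking $R$ to be a large constant.
\end{proof}

\subsection{The linear and the quadratic term}

Define two continuous functions on $[-1,1]$ by
\[
K(t)=2\int p(t)\,d\nu(p)-3at,\qquad
\kappa(t)=K(t)\sgn t-\int p(t)^2\,d\nu(p).
\]
The integrals converge uniformly by \eqref{EQ:APP}. The function $K$ is odd and
$\kappa$ is even. By \eqref{EQ:DEC} and \eqref{EQ:MIX},
\[
K=\sum_\ell h'(\lambda_\ell)Z_\ell .
\]

\begin{lemma}\label{LEM:K}
{\rm(a)} We have $-K(t)\sgn t\gtrsim|t|^3\log(e/|t|)$.

\smallskip

{\rm(b)} For even $j\ge2$, we have $|\hat\kappa(j)|\lesssim j^{-9/2}\log j$.
\end{lemma}

\begin{proof}
(a) Let $t>0$. By \eqref{EQ:SLOPE},
\[
-K(t)=t\sum_{\ell\ge3}h'(\lambda_\ell)Z_\ell'(0)
\Bigl(1-\frac{P_\ell(t)}{tP_\ell'(0)}\Bigr).
\]
The coefficients $h'(\lambda_\ell)Z_\ell'(0)$ are positive and
$\asymp\ell^{-3}$. The brackets are nonnegative by (P2), and the first one is
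$5t^2/3$. If $\ell t\le1$, then the Taylor series of the bracket is alternating,
it starts with $(\ell-1)(\ell+2)t^2/6$, and each term is at most a tenth of the
previous one in modulus. So the bracket is $\gtrsim\ell^2t^2$. Summing over
these $\ell$ gives (a).

(b) We may assume that $j\ge4$. Write
\[
\kappa=\int(2p\sgn t-p^2)\,d\nu(p)-3a|t|.
\]
Call an approximant {\it high} if its degree is at least $j/2$, and {\it low}
otherwise.

For high $p$ we use that $2p\sgn t-p^2=1-(\sgn t-p)^2$ almost everywhere. By
(P1) and \eqref{EQ:APP}, the high approximants contribute
\[
O\Bigl(\sum_{L\ge j/2}L^{-4}\cdot j^{-1/2}L^{-1}\Bigr)=O(j^{-9/2})
\]
to $\hat\kappa(j)$.

For low $p$, the polynomial $p^2$ has degree less than $j$ and contributes
nothing. What remains is $\int_0^1K_0P_j\,dt$, where
\[
K_0=2\int_{\text{low}}p\,d\nu-3at=\sum_{\ell<j/2}k_\ell Z_\ell,\qquad
|k_\ell|\lesssim|\lambda_\ell|^3 .
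\]
By (P4),
\[
\int_0^1K_0P_j\,dt=P_j(0)\sum_{\ell<j/2}\frac{k_\ell Z_\ell'(0)}{x_\ell-x_j}
=P_j(0)\Bigl(-\frac{K_0'(0)}{x_j}
+O\Bigl(j^{-4}\sum_{\ell<j/2}\ell^{-1}\Bigr)\Bigr).
\]
By \eqref{EQ:SLOPE} and \eqref{EQ:APP},
$K_0'(0)=-2\int_{\text{high}}p'(0)\,d\nu=O(j^{-2})$. Since $|P_j(0)|\le
j^{-1/2}$, this proves (b).
\end{proof}

\begin{proof*}{Lemma \ref{LEM:TRACE}}
First we deal with $h_1$, which sees only the three top eigenvalues. Since
$\|\psi\|=\|\phi\|$, we have $2\langle\phi,\delta\rangle=-\|\delta\|^2$. Hence
\[
3\iint St\,dx\,dy=\sum_{i=1}^3\langle\psi_i,S\psi_i\rangle
=\sum_{i=1}^3\theta_i+O\bigl(|\eps|\,\|\delta\|+\|\delta\|^2\bigr).
\]
Using $h_1''(1/2)>1$ and $\eps\to0$, we get
\[
\tr h_1(S)-\tr h_1(S_0)\ge-a\Bigl(3\iint St\,dx\,dy-\frac32\Bigr)
+\frac{|\eps|^2}4-C\|\delta\|^2 .
\]
Note that $3\iint|u\cdot w|\,du\,dw=3/2$.

To this we add the inequalities of Lemma \ref{LEM:VAR}, integrated with respect
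to $\nu$. (If $p^v=0$, then the left side in Lemma \ref{LEM:VAR}(b) is
nonnegative, and we discard it.) By \eqref{EQ:DEC} and \eqref{EQ:MIX}, the left
sides add up to at most $\tr h(S)-\tr h(S_0)$, which is $0$ by \eqref{EQ:CYC}.
On the right, \eqref{EQ:FORM} gives
\[
\int D(p)\,d\nu-a\Bigl(3\iint St\,dx\,dy-\frac32\Bigr)
=\iint UK(t)\,dx\,dy+\sum_{j\ge1}\hat\kappa(j)\|f_j\|^2 .
\]
So for an absolute constant $c>0$,
\[
c\sum_LL^{-4}g_L^2+c\sum_LL^{-5}d_L+\iint UK(t)\,dx\,dy+\frac{|\eps|^2}4
\le\sum_{j\ge1}|\hat\kappa(j)|\,\|f_j\|^2+C\|\delta\|^2 .
\]
Since $Ut\le0$, Lemma \ref{LEM:K}(a) shows that
$UK(t)\gtrsim|U|\,|t|^3\log(e/|t|)$. Lemmas \ref{LEM:HELL} and \ref{LEM:K}(b)
now give the inequality. Its right side is $O(N+\|\delta\|^2)$, which tends to
$0$.
\end{proof*}

\section{The transitivity identities}

In this section we assume that $E>0$ for all $n$. We show that $\|\delta\|$ and
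each even harmonic of $f$ are then $o(\sqrt E)$.

\subsection{Powers of the kernel}

Let $T=S-\sum_{i=1}^3\theta_i\,\phi_i\otimes\phi_i$. Its operator norm is at
most $1/7$. For $m\ge2$ we compare $T^m$ with the kernel
\[
A_m=\sum_{\ell\ge3}\lambda_\ell^mZ_\ell(t).
\]

\begin{lemma}\label{LEM:EIG}
Let $Y$ be a harmonic of degree $\ell$ with norm $1$ on $\Sph$. Then
$\|SY-\lambda_\ell Y\|\lesssim\ell^C\sqrt E$ in $L^2(J)$. If $\ell\ge3$, then
the same holds with $T$ in place of $S$.
\end{lemma}

\begin{proof}
We have $|Y|\le\sqrt{2\ell+1}$ and $Y\in V_\ell$. So the operator $S-p_\ell(t)$
maps $Y$ to a function of norm at most $g_\ell\sqrt{2\ell+1}$, and
$g_\ell\le\ell^2\sqrt E$. By \eqref{EQ:POLY},
\[
\int p_\ell(u\cdot w)Y(w)\,d\mu(w)=\lambda_\ell Y(u)+O(\ell^C\sqrt E).
\]
This proves the first assertion. If $\ell\ge3$, then $u_iY(u)$ is an even
polynomial with integral $0$ on $\Sph$. So
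$\langle\phi_i,Y\rangle=\langle\psi_i,Y\rangle-\langle\delta_i,Y\rangle
=O(\ell^C\sqrt E)$, which gives the second.
\end{proof}

\begin{lemma}\label{LEM:POWER}
There is an $m_0$ such that $\|T^m-A_m\|\lesssim7^{-m}\sqrt E$ for all $m\ge
m_0$.
\end{lemma}

\begin{proof}
Expand $Z_\ell(t)=\sum_YY\otimes Y$, and use Lemma \ref{LEM:EIG} and
\eqref{EQ:POLY}. We find an absolute constant $r\ge2$ such that for all
$m,m'\ge r$,
\begin{equation}\label{EQ:STEP}
\|TA_m-A_{m+1}\|\lesssim8^{-m}\sqrt E,\qquad
\|A_mA_{m'}-A_{m+m'}\|\lesssim\sqrt E .
\end{equation}

We start with a crude bound on $X=T^r-A_r$. By Lemma \ref{LEM:EIG} and
\eqref{EQ:POLY}, both $\langle S,p_L(t)\rangle$ and $\|p_L(t)\|^2$ are within
$O(L^C\sqrt E)$ of
\[
\sum_{\ell\le L}(2\ell+1)\lambda_\ell^2=1-O(1/L).
\]
Since $\|S\|\le1$, it follows that $\|S-p_L(t)\|^2\lesssim1/L+L^C\sqrt E$. The
kernel $S-T$ is within $O(\sqrt E)$ of $\frac12\sum_i\psi_i\otimes\psi_i
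=\lambda_1Z_1(t)$. Hence
\[
\Bigl\|T-\sum_{3\le\ell\le L}\lambda_\ell Z_\ell(t)\Bigr\|
\lesssim L^{-1/2}+L^CE^{1/4}.
\]
Multiplying by $T^{r-1}$ and using Lemma \ref{LEM:EIG} again, we get the same
bound for $\|X\|$. Taking $L$ to be a small power of $1/E$, we conclude that
$\|X\|\lesssim E^\alpha$ for an absolute constant $\alpha>0$.

By \eqref{EQ:STEP}, both $T^rA_r$ and $A_rA_r$ are within $O(\sqrt E)$ of
$A_{2r}$. So $XA_r$ and its adjoint $A_rX$ have norm $O(\sqrt E)$. Fix an
integer $k\ge1/(2\alpha)$, and expand $T^{kr}=(A_r+X)^k$. Every mixed product
contains $XA_r$ or $A_rX$. Also $\|X^k\|\lesssim\sqrt E$, and
$\|A_r^k-A_{kr}\|\lesssim\sqrt E$ by \eqref{EQ:STEP}. This proves the lemma for
$m=m_0=kr$. For larger $m$ it follows from \eqref{EQ:STEP} and the identity
\[
T^{m+1}-A_{m+1}=T(T^m-A_m)+(TA_m-A_{m+1}).
\]
\end{proof}

\begin{lemma}\label{LEM:DELTA}
We have $\|\delta\|+|\eps|=o(\sqrt E)$.
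\end{lemma}

\begin{proof}
Fix $m\ge m_0$, and put $c_m=\sum_{\ell\ge3}(2\ell+1)\lambda_\ell^{2m}$. By
\eqref{EQ:TRANS}, for almost all $x$,
\[
\sum_{i=1}^3\theta_i^{2m}\phi_i(x)^2+\|T^m(x,\cdot)\|^2=3\cdot4^{-m}+c_m .
\]
Since $T^m(x,\cdot)=T^{m-1}S(x,\cdot)$, both $\|T^m(x,\cdot)\|$ and
$\|A_m(x,\cdot)\|$ are $O(7^{-m})$. By \eqref{EQ:POLY},
\[
\|A_m(x,\cdot)\|^2=c_m+O(64^{-m}\sqrt E).
\]
So by Lemma \ref{LEM:POWER}, the function $x\mapsto\|T^m(x,\cdot)\|^2-c_m$ has
norm $O(49^{-m}\sqrt E)$. Multiply the identity by $4^m$ and expand
$(1+2\eps_i)^{2m}$. Since $|\eps|^2\le E$, we get
\[
\Bigl\||\phi|^2-3+4m\sum_{i=1}^3\eps_i\phi_i^2\Bigr\|
\lesssim(4/49)^m\sqrt E+o(\sqrt E).
\]
Comparing this for $m$ and $m+1$, we see that both $|\phi|^2-3$ and
$\sum_i\eps_i\phi_i^2$ have norm $O(m(4/49)^m\sqrt E)+o(\sqrt E)$. As $m$ is
arbitrary, both norms are $o(\sqrt E)$.

Now $|\delta|=\bigl||\phi|-\sqrt3\bigr|\le\bigl||\phi|^2-3\bigr|$. Furthermore,
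the Gram matrix of the functions $\phi_i^2$ tends to that of the functions
$3u_i^2$ on $\Sph$, which is nonsingular. The lemma follows.
\end{proof}

\subsection{Harmonics of low degree}

\begin{lemma}\label{LEM:LOW}
For every fixed even $j\ge2$, we have $\|f_j\|=o(\sqrt E)$.
\end{lemma}

\begin{proof}
Fix $\eta>0$, and put $\sigma=\eta E^{1/4}$. Constants in this proof may depend
on $j$, but not on $\eta$.

Suppose that $g$ is an even smooth function supported on $[-2\sigma,2\sigma]$,
whose $k$-th derivative is $O(\sigma^{-k})$ for $k\le4$. Integrating by parts
with the differential equation in (P4), and using (P1), we get
\begin{equation}\label{EQ:BUMP}
|\hat g(i)|\lesssim\sigma\,i^{-1/2}\min\bigl(1,(\sigma i)^{-4}\bigr)
\qquad(i\ge1).
\end{equation}
In particular, $|\hat g(i)|\lesssim\sigma^{-11/4}i^{-17/4}$. Choose such a
$g\ge0$ that equals $1$ on $[-\sigma,\sigma]$. By \eqref{EQ:FORM}, the set
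$\{|t|\le\sigma\}\subseteq J\times J$ has measure $O(\sigma+\sigma^{-11/4}E)$.
This is $O(\sigma)$, since $\sigma^{-15/4}E\to0$. Splitting the following
integral at $|t|=\sigma$, we obtain
\[
\iint|U|\,|t|\,dx\,dy\lesssim\sigma^2+\frac E{\sigma^2\log(e/\sigma)}
=\eta^2\sqrt E+o(\sqrt E).
\]

By Lemma \ref{LEM:DELTA}, $\|S\psi-\psi/2\|=o(\sqrt E)$. Taking the scalar
product with $\omega(x)$, we see that the function $x\mapsto\int St\,dy-1/2$ has
norm $o(\sqrt E)$. Here $St=|t|-|U|\,|t|$, and $\int|u\cdot w|\,dw=1/2$. So for
a harmonic $Y$ of degree $j$ and norm $1$,
\begin{equation}\label{EQ:COS}
\Bigl|\iint|u\cdot w|\,Y(u)\,d\mu(u)\,df(w)\Bigr|
\lesssim\eta^2\sqrt E+o(\sqrt E).
\end{equation}

Fix an even smooth function $q_1$ with $q_1(t)=|t|$ for $|t|\ge1$, and put
$q(t)=\sigma q_1(t/\sigma)$. Replacing $|u\cdot w|$ by $q(u\cdot w)$ changes the
integral in \eqref{EQ:COS} by $O(\sigma^2)$, by the bound on the measure of
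$\{|t|\le\sigma\}$. Since $\mu=du+f$, the new integral is
\[
\hat q(j)\int Y\,df+\sum_{i\ge2,\ i\text{ even}}\hat q(i)\,
\langle(Yf)_i,f_i\rangle .
\]
The function $\sigma\bigl(((1-t^2)q')'+2q\bigr)$ is supported on
$[-\sigma,\sigma]$, and \eqref{EQ:BUMP} applies to it. Hence, for $i\ge2$,
\[
|\hat q(i)|\lesssim i^{-5/2}\min\bigl(1,(\sigma i)^{-4}\bigr)
\le\sigma^{-7/4}i^{-17/4}.
\]
The component $(Yf)_i$ depends only on the $f_{i'}$ with $i'$ even and
$|i'-i|\le j$, and its norm is at most a constant times the sum of their norms.
So the sum over $i$ is $O(\sigma^{-7/4}N)=o(\sqrt E)$.

Finally, by (P4), $\hat q(j)$ tends to
$\int_0^1tP_j\,dt=P_j(0)/(2-x_j)\ne0$. Thus $|\int
Y\,df|\lesssim\eta^2\sqrt E+o(\sqrt E)$. As $\eta$ is arbitrary, this proves the
lemma.
\end{proof}

We can now finish the proof of the main theorem.

\begin{proof*}{Theorem \ref{THM:MAIN}}
Suppose that $E>0$ for infinitely many $n$, and pass to this subsequence. For a
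fixed $k$, we split the sum in Lemma \ref{LEM:TRACE} at $j=k$:
\[
E\lesssim\sum_{j\le k,\ j\text{ even}}\|f_j\|^2+k^{-1/8}N+\|\delta\|^2 .
\]
By Lemmas \ref{LEM:DELTA} and \ref{LEM:LOW}, the right side is at most
$k^{-1/8}E+o(E)$. For large $k$ this is a contradiction.

So $E=0$ for large $n$. From $N=0$ we get that the average of $\mu$ and its
antipodal image is the uniform measure. In particular, $t\ne0$ almost everywhere
on $J\times J$. It follows that $U=0$, that is,
\[
S(x,y)=\sgn\bigl(\omega(x)\cdot\omega(y)\bigr)\quad\text{almost everywhere}.
\]

By the first identity in \eqref{EQ:TRANS}, the function
$u\mapsto\int\sgn(u\cdot w)\,d\mu(w)$ vanishes $\mu$-almost everywhere. It is
odd, so it vanishes almost everywhere with respect to the uniform measure as
well. Its component of degree $\ell$ is $\lambda_\ell f_\ell$, and
$\lambda_\ell\ne0$. So the odd harmonics of $f$ vanish too, and $\mu$ is
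uniform. Thus $\omega$ is measure preserving, and $W_n$ is the pullback of $W_0$
along $\omega$. Hence $W_n$ is weakly isomorphic to $W_0$.
\end{proof*}

\section{Quasirandom spherical graphs}

We conclude with the consequences for finite graphs and extremal problems. Let
$M$ be as in Theorem \ref{THM:MAIN}.

\begin{corollary}\label{COR:QR}
Let $(G_n)$ be a sequence of simple graphs such that $t(F,G_n)\to t(F,W_0)$ for
all simple graphs $F$ with at most $M$ nodes. Then $G_n$ converges to the
spherical graphon.
\end{corollary}

\begin{proof}
Every subsequence has a subsequence that converges to a graphon \cite{Lov}. By
Theorem \ref{THM:MAIN}, this graphon is weakly isomorphic to $W_0$.
\end{proof}

\begin{corollary}
There is a finite linear combination of subgraph densities whose minimizer is
unique up to weak isomorphism, is node-transitive, and has automorphism group
$O(3)$.
\end{corollary}

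\begin{proof}
Consider $\sum_F(t(F,W)-t(F,W_0))^2$, where $F$ runs through the simple graphs
with at most $M$ nodes. Products of densities are densities of disjoint unions,
so this is a linear combination of densities. Its only minimizer is $W_0$.

The distance $\|W_0(u,\cdot)-W_0(w,\cdot)\|_1$ is the angle between $u$ and $w$
divided by $\pi$. So $W_0$ is pure in the sense of \cite{LS14}, and its
automorphisms are exactly the isometries of the sphere.
\end{proof}

Our proof does not give an explicit value of $M$. It also depends on the
exponents $4$ and $9/2$, which are particular to the $2$-sphere, and we make no
claim about spheres of higher dimension.

\end{document}
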